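# Freezing of the Compressible Ising Spin Glass at Every Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the $\pm J$ Edwards–Anderson model on a harmonic lattice at constant volume, without replacing the elastic energy by its average. Two rigorous results exclude the paramagnetic state that has been predicted at strong magnetoelastic coupling $\mu$. In two dimensions, for every $\mu>0$ and every arrangement of the bonds, the density of thermally active droplets of any given size is bounded by a positive power of the temperature. The point-to-set length therefore diverges as $T\to0$. In the limit of large dimension $d$ we locate the spin-glass transition exactly, at $T_c=\sqrt{2d(1+\gamma^2\mu^2)}$ with $\gamma=2/\sqrt3-1$. Compressibility raises this temperature without bound.

&nbsp;

A magnet whose exchange constants depend on interatomic distances can behave very differently from one on a rigid lattice. Elasticity can make the ferromagnetic transition discontinuous [1], and it selects stripes from among the ground states of the triangular antiferromagnet [2]. The $\pm J$ spin glass also has an extensive ground-state entropy [3], and Marshall, Chakraborty and Nagel asked what elasticity does to it [4]. In their two-dimensional simulations, lattice relaxation shifted a level of spin energy $E_0$ by an amount quadratic in $E_0$. Keeping only this average shift gave a reduced Hamiltonian, $E_0+\nu E_0^2/N$ for $N$ spins, whose glassy regime ends at a critical coupling $\nu^*$. They inferred that compressibility can destroy the spin-glass transition, an argument developed further in Ref. [5]. Later work treated a compressible Sherrington–Kirkpatrick (SK) model in the replica-symmetric approximation [6], and found numerically that local distortions raise the freezing temperature of a disordered pyrochlore antiferromagnet [7]. Here we return to the Hamiltonian of Ref. [4], in the harmonic approximation, and keep the whole elastic interaction.

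Above $\nu^*$ the reduced model remains paramagnetic down to $T=0$. We prove that the full model does not. In two dimensions, where only a zero-temperature transition is expected, any nonzero coupling freezes finite droplets of every size. In high dimension there is a transition at positive temperature. The free energy of the rigid lattice is now known in that limit [8], and we determine the transition temperature of the compressible lattice at every coupling.

The spins $S_x=\pm1$ occupy a periodic hypercubic lattice of fixed volume with $N=L^d$ sites and $M=dN$ bonds. For a bond $b=\{x,y\}$ write $\sigma_b=S_xS_y$ and $\tau_b=J_b\sigma_b$, where the $J_b=\pm1$ are independent and symmetric. The Hamiltonian is

$$\mathcal H=-\sum_b\tau_b+\alpha\,\tau\cdot Du+\frac k2\left(|Du|^2+|D'u|^2\right).\tag{1}$$

Here $u$ is the displacement field and $(Du)_{x,i}=u_i(x+e_i)-u_i(x)$ is a bond extension. The vector $D'u$ has one entry for each face diagonal, namely $(e_i\pm e_j)\cdot[u(x+e_i\pm e_j)-u(x)]/\sqrt{2(d-1)}$ with $i<j$. The diagonal springs thus have constant $k/(d-1)$, which keeps their total stiffness along an axis independent of $d$. For $d=2$ all springs are equal, and Eq. (1) is the small-displacement form of the model of Ref. [4].

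The integral over $u$ is Gaussian, with a determinant that does not depend on the spins. At every temperature $T=1/\beta$ the spins are therefore governed by

$$H=-\sum_b\tau_b-\frac\mu2\,\tau\cdot P\tau,\qquad P=DK^{-1}D^{\mathsf T},\qquad K=D^{\mathsf T}D+D'^{\mathsf T}D',\tag{2}$$

where $\mu=\alpha^2/k$ and $K$ is inverted on its range. We have $0\le P\le1$, and $P$ annihilates constants because the volume is fixed. Thermal averages are written $\langle\cdot\rangle$ and disorder averages $\mathbb E$.

The quadratic shift follows from Eq. (2). Pool all pairs $(J,S)$ with a given $E_0=-\sum_b\tau_b$. The $\tau_b$ are then exchangeable, with pair average $(E_0^2/M-1)/(M-1)$. Since the off-diagonal entries of $P$ sum to $-\operatorname{tr}P$, the mean shift is

$$\overline{\Delta E}=-\frac{\mu\operatorname{tr}P}{2}\,\frac{M}{M-1}\left(1-\frac{E_0^2}{M^2}\right).\tag{3}$$

In two dimensions the two coefficients of this parabola in $E_0/N$ have ratio 4, in line with the fitted values 0.50 and 0.13 [4]. The reduced model discards the fluctuations about Eq. (3). These are only of order $\sqrt N$ for a typical configuration, but the Gibbs measure chooses among $2^N$ configurations, and a term whose variance is proportional to $N$ contributes extensively to the free energy.

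We first take $d=2$. Draw $S$ from the Gibbs measure. Then redraw the spins of an $\ell\times\ell$ block from their conditional distribution given all other spins, with the lattice free to respond. Let $\theta_\ell$ be the probability that at least one spin changes, averaged over the position of the block. *For every $\mu>0$ and every $\ell$ there are constants $C,c>0$ such that*

$$\limsup_{L\to\infty}\ \max_J\ \theta_\ell\le C\,T^{c}.\tag{4}$$

At low temperature the surrounding spins thus determine a block of any fixed size, so the point-to-set length [9] diverges as $T\to0$. This fails for the rigid model, which keeps a positive density of zero-energy droplets [3]. The reduced Hamiltonian, being a function of $E_0$, assigns zero cost to all such droplets as well.

The proof uses the pair-stability argument of Efros and Shklovskii, familiar for elastic dipoles [10]. The new difficulty is that a droplet need not carry a dipole, or any other prescribed multipole.

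Flipping a nonempty subset $\Omega$ of the block changes $\tau$ by $2f$, where $f=\pm1$ on the bonds leaving $\Omega$ and $f=0$ elsewhere. There are finitely many types $(\Omega,f)$. Let $V(r)=f\cdot Pf(\cdot-r)$ on the infinite lattice. Its counterpart on the torus is a Riemann sum for the Fourier integral of $V(r)$, and converges to it. We will show that each type has a lattice vector $r_*$, an integer $m\ge0$ and a constant $c_0>0$ with

$$V(jr_*)\ge c_0\,j^{-m-2}\qquad(j=1,2,\dots).\tag{5}$$

Replacing $r_*$ by a multiple, we may assume that the translated droplets share no site or bond.

Equation (5) implies Eq. (4) as follows. Put $\delta=T\ln(1/T)$, with $T$ small, and call a flip soft if it costs at most $\delta$. A flip that is not soft is chosen in the redrawing with probability at most $e^{-\beta\delta}=T$. It suffices, then, to bound the mean density $\varrho$ of soft flips of one type.

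Let $n$ be the largest integer with $2\mu c_0n^{-m-2}\ge3\delta$, and consider the positions $x+jr_*$, $1\le j\le n$. By Eq. (2), flipping two droplets together costs the sum of their separate costs minus $4\mu V$. If both are soft and $L$ is large, the joint flip lowers the energy by at least $\delta$. A specified flip does so with Gibbs probability at most $T$. The number of soft positions is at most one plus the number of soft pairs, so averaging over $x$ gives $n\varrho\le1+n^2T$. Since $n$ is of order $\delta^{-1/(m+2)}$, Eq. (4) follows.

To prove Eq. (5), pass to Fourier variables $z_i=e^{iq_i}$ and set $X=2-z_1-z_1^{-1}$, $Y=2-z_2-z_2^{-1}$. Then

$$2K_{11}=4X+2Y-XY,\qquad 2K_{22}=2X+4Y-XY,$$
$$2K_{12}=-(z_1-z_1^{-1})(z_2-z_2^{-1}),$$
$$\det(2K)=2\Delta,\qquad \Delta=4X^2+2XY+4Y^2-XY(X+Y).\tag{6}$$

For real $q$ we have $0\le X,Y\le4$, so $\Delta\ge X^2+Y^2$. Let $g=D^{\mathsf T}f$ be the force exerted by the droplet, and let $B$ be the adjugate of $2K$. A tilde will denote the substitution $z_i\to1/z_i$. The Fourier transform of $V$ is the bounded, even function

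$$\hat V=\mathcal N/\Delta,\qquad \mathcal N=\tilde g^{\mathsf T}Bg.\tag{7}$$

The entries of $B$ and $g$, and $\Delta$ itself, are Laurent polynomials with integer coefficients.

The polynomial $\Delta$ is prime over $\mathbb C$. As a cubic in $(X,Y)$ it is irreducible, because its quadratic and cubic parts are coprime. The cubic curve is parametrized by $Y=sX$, $X=2(2s^2+s+2)/[s(1+s)]$. Passing to $z_1$ and $z_2$ adjoins the square roots of $X(X-4)$ and $Y(Y-4)$. Up to squares in $\mathbb C(s)$ these are

$$(2s^2+s+2)(2-s)\qquad\text{and}\qquad(2s^2+s+2)\,s\,(2s-1).$$

Neither is a square, and nor is their product, so the extension is a field of degree four. The Laurent ring modulo $\Delta$ is free of rank four over $\mathbb C[X,Y]/(\Delta)$ and therefore embeds in this field. Hence $\Delta$ is prime.

Next we show that $\Delta$ does not divide $\mathcal N$. If it did, the identity

$$\widetilde{(Bg)}_1\,(Bg)_1=B_{11}\mathcal N-2\Delta\,\tilde g_2g_2$$

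and its analogue for the second component would show that $\Delta$ divides $Bg$, because $\Delta$ is prime and $\tilde\Delta=\Delta$. The displacement $v=K^{-1}g=Bg/\Delta$ would then have finite support. The coefficient of $z_1^2z_2$ in $\Delta$ is 1, so Gauss's lemma would make $v$ integer-valued. Since $|f_b|\le1$ and $Dv$ is integer-valued,

$$|Dv|^2+|D'v|^2=v\cdot Kv=f\cdot Dv\le\sum_b|(Dv)_b|\le|Dv|^2 .\tag{8}$$

Thus $D'v=0$. This makes $v_1\pm v_2$ constant along diagonals, so $v=0$ and $D^{\mathsf T}f=0$. But then $f$ is constant along each line of collinear bonds and must vanish, a contradiction. In physical terms, no droplet can confine its strain field to a finite region.

It remains to find a direction in which the far field has the required sign. The function $\hat V$ is smooth except at $q=0$. There the leading part of $\Delta$ is a positive definite quartic, and $\mathcal N$ vanishes to fourth order because $\hat V$ is bounded. In polar coordinates we therefore have a convergent expansion

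$$\hat V=\sum_{m\ \mathrm{even}}|q|^m\phi_m(\vartheta),$$

with $\phi_m$ smooth, $\pi$-periodic and bounded by $C^{m+1}$.

Suppose that every term were a polynomial. Written in powers of $q_1\pm iq_2$, its coefficients would be Fourier coefficients of $\phi_m$, and the series would converge for small complex $q$. Then $\mathcal N$ would vanish on the curve $\Delta=0$ near the origin, and the prime $\Delta$ would divide $\mathcal N$. This has been excluded, so there is a first term, of degree $m$, that is not a polynomial.

For even $l$, the function $|q|^me^{il\vartheta}$ is a polynomial when $|l|\le m$. When $|l|>m$, its Fourier transform away from the origin is a nonzero multiple of $|r|^{-m-2}e^{il\vartheta_r}$ [11]. The terms of higher degree have faster-decaying transforms, and so

$$V(r)=|r|^{-m-2}\left[\Theta(\vartheta_r)+o(1)\right].$$

The function $\Theta$ is smooth and not identically zero, and it has zero mean because only harmonics $|l|>m$ occur. It is therefore positive on an arc. Any sufficiently long lattice vector along a fixed rational direction in this arc satisfies Eq. (5), which completes the proof of Eq. (4).

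We now turn to large $d$. Set

$$T_c=\sqrt{2d\,(1+\gamma^2\mu^2)},\qquad \rho=2-\sqrt3,\qquad\gamma=\rho/\sqrt3\approx0.155,\tag{9}$$

and let $t=(T_c/T)^2$. Remove from $H$ the constant $-\frac\mu2\operatorname{tr}P$ and define $p=N^{-1}\mathbb E\ln\sum_Se^{-\beta H}$. With $C(x)=\mathbb E\langle S_0S_x\rangle^2$, the order parameter and spin-glass susceptibility are

$$Q=\frac{C(e_1)+\gamma^2\mu^2\,C(2e_1)}{1+\gamma^2\mu^2},\qquad\chi_{SG}=\sum_xC(x).$$

We also need

$$t_4=d\beta^2\gamma^2\mu^2\sum_{n=1}^{d-1}\rho^{2n}\le\frac t{24},\qquad p_0=\ln2+\frac t4+\frac{t_4}2,$$
$$\Gamma(t)=\frac{(\sinh\ln t-\ln t)^2}{4t}.$$

*Let $d\to\infty$ at fixed $t$, with any $L>8d$ and any $\mu\ge0$, both allowed to depend on $d$. Above the transition,*

$$p=p_0+o(1)\quad(t\le1),\qquad Q\to0\quad(t<1).\tag{10}$$

*Below it, for every $t>1$, there is a constant $c(t)>0$ such that for large $d$*

$$p\le p_0-\Gamma(t)+o(1),\qquad Q\ge\frac{4\Gamma(t)}t-o(1),\qquad\chi_{SG}\ge e^{c(t)d}.\tag{11}$$

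Since $p_0$ is linear in $t$ and $\Gamma(t)>0$ for $t>1$, the limiting free energy is singular at $T_c$, and spin-glass order sets in exactly there. Equation (3) would put the critical coupling of the reduced model at $\mu$ of order $\sqrt d$. Equations (10) and (11) hold at that coupling and at all larger ones.

In the derivation, constants depend only on an upper bound for $t$. Both $\beta$ and $\beta\mu$ are $O(d^{-1/2})$. We will reduce $H$ to a Gaussian model with two- and four-spin terms, locate the transition of that model, and carry the order parameter back to $H$.

We begin with the kernel $P$. Write $\mathsf c=\sum_i\cos q_i$ and $\mathsf s=(\sin q_i)_i$. In Fourier space

$$K=K_\infty+\frac2{d-1}\left[\mathsf s\mathsf s^{\mathsf T}-\operatorname{diag}(\mathsf c\cos q_i-\cos2q_i)\right],\qquad K_\infty=\operatorname{diag}(4-2\cos q_i).$$

Let $P_\infty=DK_\infty^{-1}D^{\mathsf T}$, and let $\|\cdot\|_F$ be the Frobenius norm. If $|\mathsf c|+1\le(d-1)/2$, then $K\ge1$, and the resolvent identity gives $\|P(q)-P_\infty(q)\|_F^2\le C(1+\mathsf c^2/d)$. The mean of $\mathsf c^2$ is $d/2$, so the remaining wave vectors form a fraction $O(1/d)$ of the total. For these the squared norm is at most $d$. Hence $\|P-P_\infty\|_F^2=O(N)$.

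The symbol of $P_\infty$ is $1-1/(2-\cos q_i)$. It couples only collinear bonds, with entry $-\gamma\rho^{n-1}$ at separation $n\ge1$, apart from periodic images. Truncating at $n=d$, we obtain

$$-\beta H=\sum_Ac_AJ_A\sigma_A+\frac{\beta\mu}2\,\tau\cdot R\tau .\tag{12}$$

Here $A$ is either a single bond, with $c_A=\beta$, or a pair of collinear bonds at separation $1\le n\le d$, with $c_A=-\beta\mu\gamma\rho^{n-1}$. The symbols $J_A$ and $\sigma_A$ denote products over $A$. The remainder $R$ has zero diagonal, $\|R\|=O(1)$ and $\|R\|_F^2=O(N)$.

For two adjacent collinear bonds, $\sigma_A=S_xS_{x+2e_i}$. Elasticity thus generates new random *two-spin* couplings, and these are what raise $T_c$. The weights $w_A=c_A^2$ sum to $Nt/2$ over the two-spin terms and to $Nt_4$ over the four-spin terms.

For fixed $S$ the $\tau_b$ are independent signs. The Hanson–Wright inequality [12] states that for a symmetric matrix $W$,

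$$\Pr\left(|\tau\cdot W\tau-\operatorname{tr}W|>s\right)\le2\exp\left[-c\min\left(s^2/\|W\|_F^2,\ s/\|W\|\right)\right].$$

Applying it to $R$ and $R^2$, with a union bound over $S$, gives

$$\mathbb E\max_S|\tau\cdot R\tau|=O(N),\qquad\mathbb E\max_S|R\tau|^2=O(N).\tag{13}$$

In particular, deleting $R$ changes $p$ by $O(d^{-1/2})$.

The couplings $J_A$ are neither independent nor Gaussian. Nevertheless, as in universality proofs for the SK model [13], they obey an approximate integration by parts:

$$\mathbb E\left[J_A\langle\sigma_A\rangle\right]=c_A\left(1-\mathbb E\langle\sigma_A\rangle^2\right)+O(1/d).\tag{14}$$

To see this, fix $b\in A$. The part of Eq. (12) that involves $J_b$ is $J_b(y^0+y^1)$, where

$$y^0=\sum_{A'\ni b}c_{A'}J_{A'\setminus b}\,\sigma_{A'},\qquad y^1=\beta\mu\,\sigma_b(R\tau)_b .$$

We have $|y^0|\le c_*=\sum_{A'\ni b}|c_{A'}|=O(d^{-1/2})$. Let $\pi$ be the mean of the two Gibbs measures with $J_b=\pm1$. These measures are exactly $(1\pm\zeta)\pi$, where $\zeta=\tanh(y^0+y^1-a)$, $a$ is independent of $S$, and $\pi(\zeta)=0$. Put $\delta_b=\pi(|y^1|)$. All bonds are equivalent by symmetry, so Eq. (13) gives $\mathbb E\delta_b=O(1/d)$.

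The function $\zeta^0=\tanh(y^0-a)$ satisfies $\pi(|\zeta-\zeta^0|)\le\delta_b$ and varies by at most $2c_*$. Hence $|\zeta^0|\le\delta_b+2c_*$ everywhere. If this bound is at most $1/2$, linearizing the hyperbolic tangent and using $\pi(\zeta)=0$ gives

$$\pi\left(|\zeta-y^0+\pi(y^0)|\right)\le C(\delta_b+c_*^3).$$

Otherwise the same inequality is trivial for large $d$. In particular, reversing one coupling changes the Gibbs measure by $O(d^{-1/2})$ in mean total variation. Averaging over $J_b$, and then replacing $\pi$ by the Gibbs measure, we find

$$\mathbb E\left[J_A\langle\sigma_A\rangle\right]=\sum_{A'\ni b}c_{A'}\,\mathbb E\left[J_AJ_{A'}\left(\langle\sigma_A\sigma_{A'}\rangle-\langle\sigma_A\rangle\langle\sigma_{A'}\rangle\right)\right]+O(1/d).$$

For $A'\ne A$ some coupling appears exactly once in $J_AJ_{A'}$. Reversing it shows that the expectation is $O(d^{-1/2})$. Only $A'=A$ survives, and Eq. (14) follows.

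The same proof applies when $R$ is absent, the $c_A$ are rescaled by bounded factors, and terms independent of $J$ are added. We may therefore interpolate with couplings $\sqrt s\,J_A+\sqrt{1-s}\,\tilde J_A$, where the $\tilde J_A$ are independent standard Gaussians. In the $s$ derivative of $p$, the main term of Eq. (14) cancels against Gaussian integration by parts. The error is $O((sd)^{-1/2})$, because $\sum_A|c_A|=O(N\sqrt d)$. Thus

$$p=p_G+O(d^{-1/2}),\qquad p_G=\frac1N\mathbb E\ln Z_G,\qquad Z_G=\sum_Se^{\sum_A\sqrt{w_A}\tilde J_A\sigma_A}.\tag{15}$$

This remains true if the two-spin coefficients in both models are multiplied by a bounded factor $\lambda>0$, and we then write $p(\lambda)$ and $p_G(\lambda)$. The function $p(\lambda)$ is convex, and by Eq. (14)

$$p'(1)=\frac t2(1-Q)+O(d^{-1/2}).\tag{16}$$

We study the Gaussian model through its counterpart on the Nishimori line, a device used for mean-field models in Ref. [14]. Let $F=\ln(Z_G/\mathbb EZ_G)$ and define

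$$G=-\mathbb EF/N=p_0-p_G,\qquad G^*=\mathbb E[Fe^F]/N .$$

These are the two relative entropies per site between the law of $\tilde J$ and that law tilted by $e^F$. The tilted law is a mixture of gauge transforms of a Gaussian with means $\sqrt{w_A}$, and $F$ is gauge invariant. Moreover $|\nabla F|^2\le\sum_Aw_A$. Under either law, then, $F$ is sub-Gaussian with variance parameter $N(t/2+t_4)$. The entropy inequality, applied in each direction, gives

$$G+G^*\le\sqrt{(t+2t_4)\min(G,G^*)} .\tag{17}$$

Suppose first that $t\le1$. Jensen's inequality gives

$$NG^*\le\ln\mathbb Ee^{2F}=\ln\Big[2^{-N}\sum_\eta e^{\sum_Aw_A\eta_A}\Big].$$

Here $\eta$ is the sitewise product of two spin configurations, and $\eta_A$ is its product over the two or four sites that appear in $\sigma_A$. Let $\omega$ be the Gibbs measure of this translation-invariant ferromagnet. The right side equals $\sum_Aw_A\omega(\eta_A)-N\ln2$ plus the entropy of $\omega$.

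We estimate it by pinning [15]. Reveal $\eta$ on a random set $\Sigma$ that contains each site independently with probability $\varepsilon$, and let $m_x=\omega(\eta_x\mid\eta_\Sigma)$. A bar will denote the average over $\Sigma$ and $\eta$. By subadditivity, the entropy per site is at most $(1+\varepsilon)\ln2-\overline{I(m_0)}$, where

$$I(m)=\tfrac{1+m}2\ln(1+m)+\tfrac{1-m}2\ln(1-m)\ge\tfrac{m^2}2+\tfrac{m^4}{12}.$$

Factor out the sites of $\eta_A$ one at a time, in their order along the axis. This shows that $\omega(\eta_A\mid\eta_\Sigma)$ differs from the product of their $m_x$ by at most three conditional covariances. After a translation, each has the form $\operatorname{Cov}(\eta_0,\eta_U\mid\eta_\Sigma)$, with $U$ a set of at most three sites on a positive half-axis. Every such shape occurs with equal weight on all axes, in $d$ disjoint copies $U_1,\dots,U_d$.

The function $\varphi(\Sigma)=\omega(m_0^2)$ increases with $\Sigma$ and lies in $[0,1]$. By Cauchy–Schwarz, the mean squared covariance is at most $\varphi(\Sigma\cup U)-\varphi(\Sigma)$. Add the sites of $U$ one by one. Conditioning on the earlier sites being in $\Sigma$ costs at most a factor $\varepsilon^{-2}$, so

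$$\sum_{i=1}^d\overline{\operatorname{Cov}(\eta_0,\eta_{U_i}\mid\eta_\Sigma)^2}\le\varepsilon^{-2}\sum_y\overline{\varphi(\Sigma\cup y)-\varphi(\Sigma\setminus y)}=\varepsilon^{-2}\,\frac{d\overline\varphi}{d\varepsilon}.$$

For some $\varepsilon\in[d^{-1/5},2d^{-1/5}]$ the last derivative is at most $d^{1/5}$. With this choice the covariances, averaged over the axes, are $O(d^{-1/5})$. A product of two or four $m_x$ is at most the mean of their squares or fourth powers. Hence

$$G^*\le\overline{\tfrac t2m_0^2+t_4m_0^4-I(m_0)}+O(d^{-1/5}).\tag{18}$$

The averaged expression is nonpositive, since $t\le1$ and $t_4\le1/12$. Equations (17) and (15) now give $p=p_0+o(1)$. If $t<1$, the same argument gives $p(\lambda)=\ln2+\lambda^2t/4+t_4/2+o(1)$ for $\lambda$ near 1. Convexity then forces $p'(1)\to t/2$, and Eq. (16) yields $Q\to0$. This proves Eq. (10).

Now let $t>1$. Consider the Gaussian model with its four-spin terms deleted, and denote its quantities by $p_2$, $G_2$ and $G_2^*$. We regard $NG_2^*$ as a function of weights $w_A$ on all pairs of sites. On the Nishimori line its Hessian is [16]

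$$\tfrac12\,\mathbb E\left(\langle\sigma_A\sigma_{A'}\rangle-\langle\sigma_A\rangle\langle\sigma_{A'}\rangle\right)^2 .$$

This matrix is positive semidefinite by the Schur product theorem, a convexity also used in Ref. [17]. Averaging the weights over all permutations of the sites can therefore only decrease $G_2^*$. (Ref. [18] uses such an average together with concavity of the quenched pressure.)

The averaged model is the SK model on the Nishimori line, with weights $t/(N-1)$. Its limiting value of $G^*$ is [19]

$$\sup_{m\ge0}\left[\psi(tm)-\tfrac14tm^2\right],\qquad\psi(r)=\mathbb E\ln\cosh(r+\sqrt r\,\tilde J)-\tfrac r2 .$$

The bound $\psi'(r)\ge r/[2(1+r)]$ [16] and the choice $m=1-1/t$ give $G_2^*\ge\frac12(\sinh\ln t-\ln t)-o(1)$. Equation (17) with $t_4=0$ gives $G_2\ge(G_2^*)^2/t$, and so

$$p_2\le\ln2+\frac t4-\Gamma(t)+o(1).\tag{19}$$

Annealing the four-spin couplings shows that $p_G\le p_2+t_4/2$. This proves the first inequality in Eq. (11).

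To obtain the order parameter we must show that the four-spin terms cannot undo the two-spin overlap. Let $\mathcal E=p_G'(1)$. By Gaussian integration by parts, $N\mathcal E=\sum w_A(1-\mathbb E\langle\sigma_A\rangle^2)$, where the sum runs over two-spin terms. Let $r_S$ be $2^N$ times the Gibbs probability of $S$, averaged over the four-spin couplings. By gauge invariance, $r_S$ is a probability density with respect to the Gaussian law of the two-spin couplings.

We apply the Gaussian logarithmic Sobolev inequality [20], $\mathbb E\,r\ln r\le\frac12\mathbb E|\nabla r|^2/r$. The derivative of the Gibbs probability with respect to $\tilde J_A$ is that probability times $\sqrt{w_A}(\sigma_A-\langle\sigma_A\rangle)$. Cauchy–Schwarz then gives

$$2^{-N}\sum_S\mathbb E\,r_S\ln r_S\le\tfrac12\sum w_A\left(1-\mathbb E\langle\sigma_A\rangle^2\right)=\tfrac12N\mathcal E .$$

Use $2^{-N}r_S$ as a trial distribution in the Gibbs variational principle for the two-spin model. Its mean exponent is $N\mathcal E$, and its mean entropy is at least $N\ln2-N\mathcal E/2$. Therefore $\mathcal E\le2(p_2-\ln2)$.

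This argument applies at every $\lambda$ near 1, and with Eq. (19) it gives

$$\lambda p_G'(\lambda)\le\tfrac12\lambda^2t-2\Gamma(\lambda^2t)+o(1).$$

By convexity and Eq. (15), $p'(1)\le[p_G(1+h)-p_G(1)]/h+o(1)$ for each fixed $h>0$. Letting $d\to\infty$ and then $h\to0$, we conclude from Eq. (16) that $Q\ge4\Gamma(t)/t-o(1)$.

Finally, $C(ne_1)\ge Q$ for $n=1$ or $n=2$. The function $C$ is nonnegative and is the Fourier transform of a probability measure. Jensen's inequality for the $2j$-th power of $d^{-1}\sum_i\cos nq_i$ gives

$$Q^{2j}\le\sum_xP_{2j}(x)\,C(nx),$$

where $P_{2j}$ is the distribution of a simple random walk on $\mathbb Z^d$ after $2j$ steps. For $j\le d$ the contributing sites $nx$ are distinct on the torus. The steps of a closed walk can be matched in opposite pairs, so

$$P_{2j}(x)\le P_{2j}(0)\le\frac{(2j-1)!!}{(2d)^j}\le\left(\frac j{2d}\right)^j .$$

Taking $j=\lfloor2dQ^2/e\rfloor$ yields $\chi_{SG}\ge e^j$, which completes the proof of Eq. (11).

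Our results concern harmonic springs and exchange constants linear in the strain. In two dimensions we have proved that the point-to-set length diverges, but not that $\chi_{SG}$ diverges or that the residual entropy vanishes. In high dimension the singularity is established in the limit $d\to\infty$, and the existence of a sharp transition at fixed $d$, including $d=3$, is not settled here. The rise of $T_c$ does not depend on our particular spring ratio. If the diagonal springs have constant $\kappa k/(d-1)$ with $\kappa$ fixed, the same proof gives Eq. (9) with $\rho=1+\kappa-\sqrt{\kappa^2+2\kappa}$ and $\gamma=\rho(1-\rho)/(1+\rho)$. The only condition is $\rho^2\le1/7$, which ensures $t_4\le t/12$. For softer diagonals Eq. (11) still holds, so Eq. (9) remains a lower bound on the transition temperature.

&nbsp;

[1] C. P. Bean and D. S. Rodbell, Phys. Rev. **126**, 104 (1962); D. J. Bergman and B. I. Halperin, Phys. Rev. B **13**, 2145 (1976).

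[2] Z.-Y. Chen and M. Kardar, J. Phys. C **19**, 6825 (1986); L. Gu *et al.*, Phys. Rev. B **53**, 11985 (1996).

[3] J. E. Avron, G. Roepstorff and L. S. Schulman, J. Stat. Phys. **26**, 25 (1981).

[4] A. H. Marshall, B. Chakraborty and S. R. Nagel, Europhys. Lett. **74**, 699 (2006), arXiv:cond-mat/0509280.

[5] A. H. Marshall, Phys. Rev. B **75**, 054414 (2007), arXiv:cond-mat/0607089.

[6] D. B. Liarte, S. R. Salinas and C. S. O. Yokoi, arXiv:0809.2084.

[7] H. Shinaoka, Y. Tomita and Y. Motome, arXiv:1010.5625.

[8] E. Marinari, J.-C. Mourrat and G. Parisi, arXiv:2612.39737, and Ref. 2 therein.

[9] J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004); A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[10] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975); A. L. Burin, J. Low Temp. Phys. **100**, 309 (1995).

[11] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chap. IV; the formula extends to the degrees used here by analytic continuation.

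[12] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[13] P. Carmona and Y. Hu, Ann. Inst. H. Poincaré Probab. Statist. **42**, 215 (2006).

[14] W.-K. Chen, Ann. Statist. **47**, 2734 (2019).

[15] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); V. Jain, F. Koehler and A. Risteski, arXiv:1808.07226.

[16] S. Morita, H. Nishimori and P. Contucci, J. Phys. A **37**, L203 (2004), arXiv:cond-mat/0403625.

[17] H.-B. Chen, J.-C. Mourrat and J. Xia, Ann. H. Lebesgue **5**, 1161 (2022).

[18] *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098.

[19] S. B. Korada and N. Macris, J. Stat. Phys. **136**, 205 (2009).

[20] L. Gross, Amer. J. Math. **97**, 1061 (1975).
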